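\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Preemptive Weighted Completion Time via Oblivious Tolls:\\
Unrelated Machines, Polymatroids, and General Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Polytope Scheduling Problem (PSP), jobs run preemptively at rates that must lie in a given packing polytope. We study the offline problem of minimizing total weighted completion time. A $(2+\eps)$-approximation is known for every polytope, and no better ratio was known for polymatroids. For the classical special case of unrelated machines with preemption and migration, the best ratio was $1.698$ (Sitters, Math.\ Program.\ 2017).

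We give a $1.62$-approximation for unrelated machines. We also give a $3/2$-approximation for every polytope with a lattice-submodular support function, a class that contains polymatroids and generalized flows. Both algorithms price the jobs one by one in a random order and then schedule greedily. Our main tool is a system of tolls that bound the price of a job, do not depend on its own random choice, and can all be paid from the total job weight.

For general polytopes, we show that a ratio of $2-\eps$ is NP-hard to achieve, even for unit jobs. This determines the approximation threshold of PSP.
\end{abstract}

\section{Introduction}

Preemption and migration let a job make progress on a slow resource while it waits for a fast one. This flexibility improves the optimal schedule, and it also makes that schedule harder to approximate. The Polytope Scheduling Problem (PSP) of Im, Kulkarni, and Munagala~\cite{IKM18} is a general model for such settings. Each job $j\in J=[n]$ has a weight $w_j>0$ and a size $p_j>0$. A schedule picks rates $y(t)$ from a downward-closed polytope $\cP\subseteq\RR^n_{\ge0}$, and job $j$ finishes at the time $C_j$ when it has received $p_j$ units of work. We consider the offline problem of minimizing $\sum_jw_jC_j$ when all jobs are available at time $0$.

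The best-studied special case is \emph{unrelated machines}, written $R\,|\,\mathrm{pmtn}\,|\sum w_jC_j$. Machine $i$ runs job $j$ at speed $s_{ij}$, and the machine--job pairs in use at any moment form a matching. To our knowledge, the best previous guarantees are the following.
\begin{itemize}
\item \textbf{Unrelated machines.} Skutella~\cite{Sku01} gave a $2$-approximation. Sitters~\cite{Sit17} improved the ratio to $1.698$ and proved that the problem is APX-hard.
\item \textbf{Polymatroids and general polytopes.} Slowing down a fractional schedule gives the ratio $2+\eps$~\cite{QS02,JLM26,LLM26}. A matching lower bound was known for the more general objective in which \emph{groups} of jobs have completion times~\cite{SS13,LLM26}.
\end{itemize}
Recently, J\"ager, Lindermayr, and Zondervan~\cite{JLZ26} proved that on polymatroids the ratio $2$ can be attained without knowing the job sizes. Thus, on polymatroids, no efficient algorithm was known to gain anything from full information. We address two questions.
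\begin{quote}
\emph{Is $2$ the approximation threshold of polytope scheduling, and is it the threshold for polymatroids? Can the ratio $1.698$ for unrelated machines be improved?}
\end{quote}

\subsection{Our Results}

Our algorithms are randomized. They run in expected polynomial time, and their guarantees hold for every outcome.

\paragraph{Unrelated machines.} Our main result improves Sitters' ratio.

\begin{theorem}\label{thm:unrelated}
There is a $1.62$-approximation algorithm for $R\,|\,\mathrm{pmtn}\,|\sum w_jC_j$.
\end{theorem}

\paragraph{Lattice-submodular PSP.} Let $H_\cP(\alpha)=\max_{y\in\cP}\langle\alpha,y\rangle$. A function $H$ on the nonnegative orthant is \emph{lattice submodular} if $H(S)+H(S')\ge H(S\vee S')+H(S\wedge S')$, where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Polytopes for which $H_\cP$ has this property were studied in~\cite{KT03}. They include polymatroids and the rate polytopes of generalized flow scheduling; see~\cite{CIP25} and~\cite[Section~4]{JLZ26}.

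\begin{theorem}\label{thm:lattice}
There is a $3/2$-approximation algorithm for weighted completion time in PSP when $H_\cP$ is lattice submodular.
\end{theorem}

\paragraph{General PSP.} Some assumption on the polytope is necessary.

\begin{theorem}\label{thm:hard}
For every $\eps>0$, it is NP-hard to approximate total completion time in PSP within $2-\eps$, even with unit sizes, unit weights, and explicitly listed constraints.
\end{theorem}

Theorems~\ref{thm:lattice} and~\ref{thm:hard} answer the first question: the threshold is exactly $2$ in general and is smaller on polymatroids. We do not determine the exact thresholds for polymatroids or unrelated machines.

\subsection{Further Related Work}

\paragraph{Offline algorithms.} For nonpreemptive scheduling on unrelated machines, the ratio has fallen from $3/2$~\cite{Sku01} to $1.3168+\eps$; see~\cite{BSS21,Li25,TX26}. These guarantees refer to the nonpreemptive optimum and do not carry over to our problem. Sampling a machine and a time for every job goes back to Schulz and Skutella~\cite{SS02}. Our relaxation assigns a distribution over trajectories to each job, like the chain LP of Im and Li~\cite{IL16}. For unrelated machines we return the better of two schedules, and combining algorithms is also the route taken in~\cite{Sit17}.

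\paragraph{Prices.} We use two techniques of~\cite{JLZ26}. The first prices a job so that its marginal value equals its weight, and uses submodularity to pass from a chain of sets to all sets. The second converts such prices into a greedy schedule. That paper shows that the best pricing order yields an optimal schedule on unrelated machines and polymatroids, but it gives no method for finding a good order. The same pricing rule is applied to nonclairvoyant flow time in~\cite{JLZ26b}.

\paragraph{Other techniques.} We compare runs with and without a given job, as in the analysis of Ranking in~\cite{DJK13}. We solve our relaxation by round-or-cut~\cite{CFLP00}. Theorem~\ref{thm:hard} is a short reduction from a theorem of Guruswami and Lee~\cite{GL18}, in the style of the hypergraph reductions for concurrent open shop~\cite{BK10,SS13}.

\subsection{Paper Organization}

Section~\ref{sec:overview} explains the approach, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tolls} constructs the tolls. Section~\ref{sec:rounding} uses them to prove Theorems~\ref{thm:unrelated} and~\ref{thm:lattice}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

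\section{Technical Overview}\label{sec:overview}

\subsection{Random Insertion Times}

Each job draws a time $T_j$ and a home machine. We insert the jobs by decreasing $T_j$ and give each a price $\alpha_j$ per unit of work, chosen so that the value of the inserted jobs grows by $w_j$. These prices yield a schedule of cost at most $\sum_j\alpha_jp_j$.

The \emph{toll} of a machine is the value lost if that machine is removed. A job whose home machine has speed $s$ and toll $b$ gets a price of at most $(b+w_j)/s$. At time $t$, the tolls add up to at most the weight of the jobs with $T_j\ge t$. We therefore let job $j$ pay $w_jT_j$ into a common budget, and we credit it with the tolls of the machines that a fractional solution assigns to it. It remains to bound, for each job separately,
\[
\alpha_jp_j+w_jT_j-(\text{total credit of }j).
\]

Tolls alone give too little credit to a job that spends a long time on slow, cheap machines. We show that the same budget pays for more. Before time $T_j$, the job may take \emph{its own value} for a machine whenever this exceeds the toll. Section~\ref{sec:single} proves that this extra credit always leaves the job with a good choice of $T_j$.

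\subsection{Monotone Tolls on Unrelated Machines}

To average over the choice of $j$, we need tolls that do not depend on that choice. We take them from a run in which $j$ is absent. They fit into the budget of the real run provided that adding a job never lowers a toll. This holds on lattice-submodular polytopes.

It fails on unrelated machines. Take three machines, and first insert a job of weight $6$ that can use only machine $1$. Next insert a job of weight $6$ with speeds $(3,1,3)$, and then a very heavy job that can use only machine $3$. The second job gets price $2$, and the final toll of machine $2$ is $2$. Now put one more job in front, with weight $3$ and restricted to machine $3$. The price rises to $3$, and the toll of machine $2$ drops to $0$.

We therefore compute prices in an auxiliary market. A job is represented by one bidder for its home machine and by a family of bidders for thin layers of its rate. We discount the bids of the layers, so that the prices remain valid for the real machines. This restores monotonicity and keeps a $3/5$ fraction of the job's own value as credit.

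\section{Preliminaries}\label{sec:prelim}

We assume rational data and that $\cP$ is a well-described polytope over which linear functions can be optimized in polynomial time~\cite{GLS88}. Let $y_j^{\max}=\max_{y\in\cP}y_j>0$. For unrelated machines, $\cP$ consists of the rate vectors of fractional matchings. Write $w(U)=\sum_{j\in U}w_j$ and $x_+=\max\{x,0\}$. For a schedule, let
\[
\cC=\sum_jw_jC_j\qquad\text{and}\qquad\cM=\sum_j\frac{w_j}{p_j}\int_0^{C_j}t\,y_j(t)\dd t
\]
be its weighted completion time and its weighted mean busy time. Then $\cM\le\cC$. An optimal schedule exists~\cite[Section~5.4]{JLZ26}. Comparing it with a sequential schedule shows that it ends by time $\bar T=w(J)\sum_j(p_j/y_j^{\max})/\min_jw_j$.

A vector $\alpha\in\RR^n_{\ge0}$ is \emph{covering} if $H_\cP(\alpha_U)\ge w(U)$ for all $U\subseteq J$. Here $\alpha_U$ equals $\alpha$ on $U$ and is zero elsewhere.

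\begin{lemma}[{\cite[Section~5.2]{JLZ26}}]\label{lem:greedy}
Given a covering vector $\alpha$, we can compute a schedule with $\cC\le\langle\alpha,p\rangle$ in polynomial time.
\end{lemma}
\begin{proof}
While the set of unfinished jobs is $U$, use rates supported on $U$ that attain $H_\cP(\alpha_U)$. The cost grows at rate $w(U)$. The remaining work, valued at the prices $\alpha$, falls at least as fast.
\end{proof}

\paragraph{Modes.} To treat both settings together, we give each job $j$ a polynomial-size set $N_j$ of \emph{modes}. Mode $i$ has a speed $s_{ij}>0$, and $\max_is_{ij}=y_j^{\max}$. An \emph{assignment} gives at most one mode to each job.
\begin{itemize}
\item On unrelated machines, the modes of $j$ are the machines that can run it. An assignment is \emph{feasible} if it is a matching.
\item In Theorem~\ref{thm:lattice}, fix a small $\delta>0$. The modes of $j$ are the speeds $y_j^{\max}(1+\delta)^{-k}$, $k=0,1,\dots$, that are at least $\delta p_j/\bar T$. An assignment is \emph{feasible} if its speed vector lies in $\cP$.
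\end{itemize}
A \emph{mode schedule} uses a feasible assignment at every time. On unrelated machines this is no restriction, since fractional matchings decompose into matchings. In the second setting, round the rates of an optimal schedule down to modes or to zero. A rate $y_j$ stays at least $y_j/(1+\delta)-\delta p_j/\bar T$, so job $j$ still receives $(1-2\delta)p_j$ work by time $C_j$. Stretching time gives a mode schedule with
\begin{equation}\label{eq:modes}
\cC\le\OPT/(1-2\delta).
\end{equation}

\section{Toll Schemes}\label{sec:tolls}

\subsection{Definition and Monotone Insertion}

A \emph{profile} $\sigma$ specifies a pair $\sigma_j=(T_j,h_j)$ for each job, where $T_j>0$ is its insertion time and $h_j\in N_j$ is its home mode. Let $J(t)=\{j:T_j\ge t\}$.

\begin{definition}[Toll scheme]\label{def:scheme}
A \emph{toll scheme of quality $\theta\in(0,1]$} has an explicit, continuous, nondecreasing value function $\nu^h_{ij}\colon\RR_{\ge0}\to\RR_{\ge0}$ for every job $j$ and all $h,i\in N_j$. Given a profile, it computes in polynomial time a price vector $\alpha$ and tolls $b_{ij}(t)\ge0$ for $t>0$. These define the \emph{credits}
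\[
R_{ij}(t)=\begin{cases}\max\{b_{ij}(t),\ \nu^{h_j}_{ij}(\alpha_j)\}&\text{if }t\le T_j,\\ b_{ij}(t)&\text{if }t>T_j.\end{cases}
\]
We require the following properties.
\begin{description}
\item[(T1)] The vector $\alpha$ is covering.
\item[(T2)] The tolls $b_{ij}(\cdot)$ do not depend on $\sigma_j$.
\item[(T3)] $\alpha_js_{h_jj}\le b_{h_jj}(T_j)+w_j$ for every job $j$.
\item[(T4)] $\sum_jR_{i(j)j}(t)\le w(J(t))$ for every $t>0$ and every feasible assignment $j\mapsto i(j)$.
\item[(T5)] $\max\{b,\nu^h_{ij}(a)\}\ge\theta\min\{as_{ij},\,b+w_j\}$ for all $a,b\ge0$.
\item[(T6)] For all $j$ and $h$ there is an $\ell_j^h\in[0,w_j/s_{hj}]$ such that each $\nu^h_{ij}$ has slope at most $\frac58s_{ij}$ on $[0,\ell^h_j]$ and is affine on $[\ell_j^h,\infty)$.
\end{description}
\end{definition}

Both of our schemes have the following form. Let $H$ be nondecreasing and lattice submodular with $H(0)=0$. We call its arguments \emph{states} and put $\Delta(Y\mid S)=H(S\vee Y)-H(S)$. Submodularity applied to $S'$ and $S\vee Y$, together with monotonicity, gives
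\begin{equation}\label{eq:dim}
\Delta(Y\mid S')\le\Delta(Y\mid S)\qquad\text{whenever }S\le S'.
\end{equation}
The jobs own disjoint sets of coordinates. For a job $j$ with a given home mode, a \emph{monotone insertion rule} maps each state $S$ that vanishes on the coordinates of $j$ to a vector $Y_j(S)\ge0$ supported on these coordinates. We require that $\Delta(Y_j(S)\mid S)=w_j$ and that $Y_j(S)$ is nondecreasing in $S$.

Given a profile, start from the zero state and process the jobs by nonincreasing $T_j$, with ties broken by index. When job $j$ meets the state $S_j$, add $Y_j=Y_j(S_j)$. Let $S(t)$ be the state after the jobs in $J(t)$ have been processed. Let $S^{-j}(t)$ be the corresponding state in the run that omits $j$. It does not depend on $\sigma_j$.

\begin{lemma}\label{lem:insertion}
Every monotone insertion rule satisfies the following.
\begin{enumerate}
\item[(a)] $H(S(t))=w(J(t))$.
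\item[(b)] $S_j\le S^{-j}(T_j)$, and $S^{-j}(t)\le S(t)$ for all $t$.
\item[(c)] If $0\le Y'_j\le Y_j$ for all $j$, then $H(\sum_jY'_j)\ge\sum_j\Delta(Y'_j\mid S_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by telescoping. For (b), the two runs agree until $j$ is reached, and all earlier jobs belong to $J(T_j)$. From then on, monotonicity of the rule shows inductively that the full run has the larger state. For (c), add the vectors $Y'_j$ in the order of insertion. The state met by $Y'_j$ is at most $S_j$, so~\eqref{eq:dim} applies.
\end{proof}

\subsection{Lattice-Submodular Polytopes}

\begin{proposition}\label{prop:lattice}
If $H_\cP$ is lattice submodular, there is a toll scheme of quality $1$.
\end{proposition}
\begin{proof}
Take $H=H_\cP$ and $Y_j(S)=\alpha_je_j$, where $\alpha_j$ is the least number with $\Delta(\alpha_je_j\mid S)=w_j$. It exists because $y_j^{\max}>0$. By~\eqref{eq:dim}, the rule is monotone. Define
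\[
\nu^h_{ij}(a)=as_{ij}\qquad\text{and}\qquad b_{ij}(t)=\max_{a\ge0}\bigl(as_{ij}-\Delta(ae_j\mid S^{-j}(t))\bigr).
\]
The maximum is attained, since $H$ is piecewise linear and $H(S\vee ae_j)\ge as_{ij}$. Properties (T2), (T5), and (T6) are immediate, with $\ell_j^h=0$. Lemma~\ref{lem:insertion}(c) gives (T1). For (T3), take $a=\alpha_j$ and use~\eqref{eq:dim} with $S_j\le S^{-j}(T_j)$.

For (T4), let $y\in\cP$ be the speed vector of the assignment, and write $S=S(t)$. Each assigned job has an $a_j\ge0$ with
\[
R_{i(j)j}(t)\le a_jy_j-\Delta(a_je_j\mid S).
\]
Indeed, if its credit is its toll, take the maximizer and use $S^{-j}(t)\le S$. Otherwise $t\le T_j$, and $a_j=\alpha_j$ works because $\Delta(\alpha_je_j\mid S)=0$. Set $a_j=0$ for the unassigned jobs. By~\eqref{eq:dim},
\[
\sum_ja_jy_j\le H(S\vee a)\le H(S)+\sum_j\Delta(a_je_j\mid S).
\]
Hence the credits sum to at most $H(S)=w(J(t))$. Appendix~\ref{app:time} treats the running time.
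\end{proof}

\subsection{Unrelated Machines}

\begin{proposition}\label{prop:unrelated}
Unrelated machines have a toll scheme of quality $3/5$.
\end{proposition}

\paragraph{The auxiliary market.} A \emph{bidder} $k$ has a rate cap $\rho_k$ and a nonempty set $E_k$ of machines, with a speed $s_{ik}>0$ on each. A state $S$ lists a bid $S_k\ge0$ per unit of rate for each bidder. Let $H(S)$ be the maximum of $\sum_kS_k\sum_{i\in E_k}s_{ik}x_{ik}$ over shares $x\ge0$ with $\sum_kx_{ik}\le1$ for all $i$ and $\sum_is_{ik}x_{ik}\le\rho_k$ for all $k$. By LP duality,
\begin{equation}\label{eq:dual}
H(S)=\min_{\beta\ge0}\Bigl[\sum_i\beta_i+\sum_k\rho_k\bigl(S_k-\psi_k(\beta)\bigr)_+\Bigr],
\qquad\psi_k(\beta)=\min_{i\in E_k}\frac{\beta_i}{s_{ik}}.
\end{equation}
We call the $k$th term of the second sum the \emph{surplus} of bidder $k$.

This market is a generalized flow problem, so $H$ is lattice submodular~\cite{CIP25,JLZ26}. To see this directly, note that $\psi_k(\beta\wedge\beta')=\min\{\psi_k(\beta),\psi_k(\beta')\}$ and $\psi_k(\beta\vee\beta')\ge\max\{\psi_k(\beta),\psi_k(\beta')\}$. The function $(a,\psi)\mapsto(a-\psi)_+$ is submodular and nonincreasing in $\psi$. Thus the bracket in~\eqref{eq:dual} is submodular in $(S,\beta)$, and minimizing over $\beta$ preserves submodularity.

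We use three kinds of bidders.
\begin{itemize}
\item Each machine $i$ has a \emph{probe}, which can use only $i$, with speed and cap $1$. No job owns it. We write $e_i$ for its unit vector.
\item Each job owns a copy of every probe. The copy for its home machine is its \emph{main bidder}.
\item For each job $j$, cut the interval $(0,y_j^{\max}]$ at the numbers $s_{ij}$ and $\frac85s_{ij}$. For each piece $(r',r]$, job $j$ owns a \emph{layer} with cap $r-r'$. It can use the machines with $s_{ij}\ge r$, at the speeds $s_{ij}$.
\end{itemize}

\paragraph{The insertion rule.} Fix a job $j$, its home machine $h$, and a state $S$. All states that arise in a run vanish on the probes. Write $w=w_j$ and $s=s_{hj}$. A layer $(r',r]$ is \emph{slow} if $r\le\frac85s$ and \emph{fast} otherwise. For a parameter $x\ge0$, define the following bids.
\begin{enumerate}
\item The main bidder bids $d=(x-w)_+$. Let $L$ be the increase in $H$ when this bid alone is added to $S$.
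\item Set $\alpha=(x-L)/s$. Every slow layer bids $\frac58\alpha$.
\item Every fast layer bids $\frac58\min\{x,w\}/s$. Since $0\le L\le d$, this equals $\frac58\min\{\alpha,w/s\}$.
\end{enumerate}
Let $W(x)$ be the increase in $H$ when all these bids are added. As $L$ is $1$-Lipschitz in $d$, all bids are nondecreasing in $x$. So $W$ is continuous, nondecreasing, and unbounded, with $W(0)=0$. The rule uses the least $x$ with $W(x)=w$. The resulting $\alpha$ is the price $\alpha_j$, and we write $d_j$ and $L_j$ for the resulting $d$ and $L$.

\begin{lemma}\label{lem:monotone}
This insertion rule is monotone.
\end{lemma}
\begin{proof}
Let $S\le S'$, fix $x$, and mark the quantities for $S'$ with primes. By~\eqref{eq:dim}, $L'\le L$, and hence $s(\alpha'-\alpha)=L-L'\ge0$. The main bidder and the fast layers bid the same in both states.

The term $W'(x)-L'$ is the increase caused by the primed layer bids on top of $S'$ and the main bid. By~\eqref{eq:dim}, it does not decrease if we replace $S'$ by $S$. Next, lower the slow bids from $\frac58\alpha'$ to $\frac58\alpha$. Their caps sum to at most $\frac85s$, so this loses at most $s(\alpha'-\alpha)$. Therefore
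\[
W'(x)-L'\le W(x)-L+s(\alpha'-\alpha)=W(x)-L'.
\]
Thus $W'\le W$, and the parameter chosen for $S'$ is at least the one chosen for $S$. Each bid is nondecreasing in both the parameter and the state.
\end{proof}

The bidders of one job may use several machines at once. The next lemma shows that the discount $\frac58$ compensates for this.

\begin{lemma}\label{lem:cover}
The prices $\alpha$ are covering.
\end{lemma}
\begin{proof}
Fix $U\subseteq J$. By duality for bipartite matching, there are $\beta,u\ge0$ with
\[
H_\cP(\alpha_U)=\sum_i\beta_i+\sum_{j\in U}u_j
\qquad\text{and}\qquad\beta_i+u_j\ge\alpha_js_{ij}\quad\text{for all $i$ and all $j\in U$}.
\]
We bound the surplus at $\beta$ of the bidders of a job $j\in U$. A layer $(r',r]$ has $\psi(\beta)\ge(\alpha_j-u_j/r)_+$ and bids at most $\frac58\alpha_j$. So the layers together have surplus at most
\[
\int_0^\infty\Bigl(\min\Bigl\{\alpha_j,\frac{u_j}{r}\Bigr\}-\frac38\alpha_j\Bigr)_+\dd r=u_j\ln\frac83\le u_j.
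\]
If $d_j>0$, then $d_j=\alpha_js_{h_jj}-w_j+L_j$. Hence the main bidder has surplus at most $(u_j-w_j+L_j)_+$.

Let $Y'_j$ contain only the main bid if $u_j\ge w_j-L_j$, and all bids of $j$ otherwise. Then $\Delta(Y'_j\mid S_j)$ equals $L_j$ in the first case and $w_j$ in the second. In both cases, the bids in $Y'_j$ have total surplus at most $u_j-w_j+\Delta(Y'_j\mid S_j)$. Set $Y'_j=0$ for $j\notin U$. Lemma~\ref{lem:insertion}(c) and~\eqref{eq:dual} give
\[
\sum_{j\in U}\Delta(Y'_j\mid S_j)\le H\Bigl(\sum_jY'_j\Bigr)\le\sum_i\beta_i+\sum_{j\in U}\bigl(u_j-w_j+\Delta(Y'_j\mid S_j)\bigr).
\]
This rearranges to $w(U)\le H_\cP(\alpha_U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unrelated}]
With $\ell=\ell_j^h=w_j/s_{hj}$, define
\[
b_{ij}(t)=\max_{a\ge0}\bigl(a-\Delta(ae_i\mid S^{-j}(t))\bigr),\qquad
\nu^h_{ij}(a)=\tfrac58s_{ij}\min\{a,\ell\}+\min\{\tfrac58s_{ij},s_{hj}\}(a-\ell)_+ .
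\]
Properties (T2) and (T6) are immediate, and (T1) is Lemma~\ref{lem:cover}. The main bidder is a copy of a probe, so $L_j=\Delta(d_je_{h_j}\mid S_j)$. Lemma~\ref{lem:insertion}(b) and~\eqref{eq:dim} then give $\alpha_js_{h_jj}\le w_j+d_j-L_j\le w_j+b_{h_jj}(T_j)$, which is (T3).

For (T4), fix a matching and write $S=S(t)$. Consider a matched pair $(i,j)$.
\begin{itemize}
\item If its credit is its toll, let the probe of $i$ bid the maximizer $a_i$, and give it machine $i$. Since $S^{-j}(t)\le S$, the credit is at most $a_i-\Delta(a_ie_i\mid S)$.
\item Otherwise $t\le T_j$, so the bids of $j$ are part of $S$. Give the share $(r-r')/s_{ij}$ of machine $i$ to each layer $(r',r]$ of $j$ with $r\le s_{ij}$. These shares sum to $1$, and their total value is the credit $\nu^{h_j}_{ij}(\alpha_j)$.
\end{itemize}
This allocation is feasible. Its value is at most $H(S+\sum_ia_ie_i)\le H(S)+\sum_i\Delta(a_ie_i\mid S)$. So the credits sum to at most $H(S)=w(J(t))$.

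For (T5), write $w=w_j$, $s=s_{hj}$, and $y=s_{ij}$. If $b\ge\frac32w$, then $b\ge\frac35(b+w)$ and we are done. Otherwise let $K=\min\{ay,b+w\}\le\frac52w$. Since $\nu$ is nondecreasing, it suffices to show $\nu(K/y)\ge\frac35K$. If $K/y\le\ell$ or $\frac58y\le s$, then $\nu(K/y)=\frac58K$. In the remaining case $K>\frac85w$, and the AM--GM inequality gives
\[
\nu(K/y)=\frac{5wy}{8s}+\frac{Ks}{y}-w\ge2\sqrt{\tfrac58wK}-w.
\]
The right-hand side minus $\frac35K$ is concave in $K$. It equals $w/25$ at $K=\frac85w$ and $0$ at $K=\frac52w$, so it is nonnegative in between. Appendix~\ref{app:time} treats the running time.
\end{proof}

\section{Weighted Completion Time from Toll Schemes}\label{sec:rounding}

Fix $\theta\in(0,1]$. Consider constants $\lambda\in[1,\frac85]$, $g\ge1$, $B\ge0$, and $0<c\le\min\{1,g/\lambda\}$, and put
\[
\bar c=c+B,\qquad D=\frac{\theta}{6\bar cg},\qquad\kappa=\frac{\theta c}{2\bar cg},\qquad F(u)=(c-\kappa)u-\frac{u^2}2+\frac{\kappa u^3}{3}.
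\]
We call the constants \emph{admissible for $\theta$} if
\begin{equation}\label{eq:admissible}
\lambda\ge1+D+\frac{1-\theta}{2\bar c}\qquad\text{and}\qquad g\ge1+D+\frac1{\bar c}\max_{u\in[0,1]}F(u).
\end{equation}
Both approximation results follow from the next theorem.

\begin{theorem}\label{thm:rounding}
Suppose we have a toll scheme of quality $\theta$ and rational constants that are admissible for $\theta$. For every fixed $\eps>0$, we can compute in expected polynomial time a schedule whose weighted completion time is at most
\[
(1+\eps)\bigl(g\lambda\,\cC+B\lambda^2(\cC-\cM)\bigr)
\]
for the values $\cC$ and $\cM$ of every mode schedule.
\end{theorem}

\subsection{An Inequality for a Single Job}\label{sec:single}

A \emph{path} consists of bounded, piecewise continuous functions $t>0$, $m>0$, and $v\ge0$ on $(0,\lambda]$ such that
\begin{equation}\label{eq:path}
t(q')-t(q)\ge\int_q^{q'}m\qquad\text{for all }q\le q'.
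\end{equation}
Here $q$ measures work, $t(q)$ is the time at which this work is done, $m(q)$ is the time spent per unit of work, and $v(q)$ is the toll per unit of work. For a random path with finitely many outcomes, define the extra credit
\[
G(T,a)=\EX\int_{\{q:\,t(q)\le T\}}\bigl(\theta\min\{a,\,v(q)+m(q)\}-v(q)\bigr)_+\dd q .
\]

\begin{lemma}\label{lem:single}
Let the constants be admissible, and let $V\in\RR$. Suppose that for every outcome and every $q$ there is an $a\in[0,v(q)+m(q)]$ with $a+t(q)-G(t(q),a)\ge V$. Then
\begin{equation}\label{eq:single}
V\le\EX\Bigl[\int_0^\lambda v\dd q+g\,t(\lambda)+B\int_0^\lambda\bigl(t(\lambda)-t(q)\bigr)\dd q\Bigr].
\end{equation}
\end{lemma}
\begin{proof}
We may assume $V>0$. We first define a threshold price, then slice the inequality along the levels of this price, and finally bound each level.

\emph{Step 1: the threshold.} The integrand of $G$ is at most $m$. By~\eqref{eq:path}, the function $T\mapsto T-G(T,a)$ is therefore nondecreasing, and it vanishes at $T=0$. Hence
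\[
Z(T)=\min\{a\ge0:\ a+T-G(T,a)\ge V\}
\]
is nonincreasing and at most $V$. Put $z(q)=Z(t(q))$. The hypothesis gives $z\le v+m$. If $t(q)\le T$, then $Z(T)\le z(q)\le v(q)+m(q)$. So the definition of $Z$ yields
\begin{equation}\label{eq:time}
T\ge V-Z(T)+G^*(T),\qquad\text{where}\quad G^*(T)=\EX\int_{\{q:\,t(q)\le T\}}\bigl(\theta Z(T)-v(q)\bigr)_+\dd q .
\end{equation}

\emph{Step 2: slicing.} Let $\omega$ be the measure on $(0,\lambda]$ with density $c$ and an additional atom of mass $g-c\lambda$ at $\lambda$. Its total mass is $g$. By~\eqref{eq:path},
\[
g\,t(\lambda)+B\int(t(\lambda)-t)\dd q=\int t\dd\omega+\bar c\int(t(\lambda)-t)\dd q\ge\int t\dd\omega+\int\bar cq\,m(q)\dd q .
\]
Since $m\ge(z-v)_+$, we also have
\[
v+\bar cq\,m\ \ge\ z-(1-\bar cq)_+(z-v)_+\ \ge\ z-(1-\bar cq)_+\bigl((1-\theta)z+(\theta z-v)_+\bigr).
\]
Apply~\eqref{eq:time} with $T=t(q)$ inside $\int t\dd\omega$. The right-hand side of~\eqref{eq:single} is then at least
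\begin{equation}\label{eq:beforeslice}
gV-\EX\Bigl[\int z\dd\omega-\int z\dd q+\int(1-\bar cq)_+\bigl((1-\theta)z+(\theta z-v)_+\bigr)\dd q-\int G^*(t(q))\dd\omega\Bigr].
\end{equation}
For a level $\zeta\in(0,V)$, let $A=\{q:z(q)>\zeta\}$. This is a random initial segment of $(0,\lambda]$, and we write $|A|$ for its length. Define the nonincreasing function
\[
\Omega(T)=\EX\,\omega\bigl(\{q\in A:\ t(q)\ge T\}\bigr).
\]
Now use $z=\int_0^V\mathbf 1[z>\zeta]\dd\zeta$ and $(\theta z-v)_+=\theta\int_0^V\mathbf 1[v\le\theta\zeta]\,\mathbf 1[z>\zeta]\dd\zeta$. In the last term of~\eqref{eq:beforeslice}, exchange the two integrations. If the later of the two points has $z>\zeta$, then so does the earlier one. Thus~\eqref{eq:beforeslice} equals $gV-\int_0^V\Lambda(\zeta)\dd\zeta$, where
\[
\Lambda(\zeta)=\EX\Bigl[\omega(A)-|A|+(1-\theta)\int_A(1-\bar cq)_+\dd q+\theta\int_{A\cap\{v\le\theta\zeta\}}\bigl((1-\bar cq)_+-\Omega(t(q))\bigr)\dd q\Bigr].
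\]
It suffices to prove $\Lambda(\zeta)\le g-1$ for every $\zeta$.

\emph{Step 3: one level.} For $\eta\in(0,1)$, put $r=r(\eta)=(1-\eta)/\bar c$. The set $A_\eta=\{q\in A:\Omega(t(q))\le\eta\}$ is a final segment of $A$. Let $f(\eta)=|A_\eta\cap(0,r)|$. The last integral in $\Lambda$ is at most
\[
\int_A\bigl(1-\bar cq-\Omega(t(q))\bigr)_+\dd q=\int_0^1f(\eta)\dd\eta .
\]
The times at which $\Omega\le\eta$ form an increasing union of half-lines $[T,\infty)$ with $\Omega(T)\le\eta$. Hence $\EX\,\omega(A_\eta)\le\eta$. Since $\theta\int_0^1(r/g)\eta\dd\eta=D$, we obtain $\Lambda(\zeta)\le D+\EX[\Xi]$, where
\[
\Xi=\omega(A)-|A|+(1-\theta)\int_A(1-\bar cq)_+\dd q+\theta\int_0^1\Bigl(f(\eta)-\frac rg\,\omega(A_\eta)\Bigr)\dd\eta .
\]
We bound $\Xi$ in each outcome, using $cr\le1\le g$.

Suppose first that $\lambda\in A$. If $f(\eta)>0$, then $A_\eta$ starts at some $q_0<r$ and has mass $g-cq_0$. So $\frac rg\omega(A_\eta)\ge r-q_0\ge f(\eta)$. It follows that
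\[
\Xi\le g-\lambda+\frac{1-\theta}{2\bar c}\le g-1-D.
\]

Suppose now that $\lambda\notin A$, so that $\omega(A)=c|A|$. Let $u=\min\{1,\bar c|A|\}$. We have $\omega(A_\eta)\ge cf(\eta)$ and $f(\eta)\le\min\{|A|,r\}$. Hence the last integral in $\Xi$ is at most
\[
\int_0^1\Bigl(1-\frac{cr}g\Bigr)\min\{|A|,r\}\dd\eta=\frac{u-u^2/2}{\bar c}-\frac{c}{g\bar c^{\,2}}\Bigl(\frac u2-\frac{u^3}6\Bigr).
\]
Moreover, $\int_A(1-\bar cq)_+\dd q=(u-u^2/2)/\bar c$ and $(c-1)|A|\le(c-1)u/\bar c$. Adding the terms gives $\Xi\le F(u)/\bar c\le g-1-D$.
\end{proof}

\subsection{A Relaxation}

Fix a small $\delta>0$. Let $\tau_0=0$, $\tau_1=\delta\min_jp_j/y_j^{\max}$, and $\tau_{l+1}=(1+\delta)\tau_l$ for $l\ge1$. Put $I_l=(\tau_{l-1},\tau_l]$. Given a target value $\Gamma$, job $j$ uses only the indices $k$ with $w_j\tau_k\le\Gamma$.

The variable $\xi_{jk}\ge0$ indicates that $j$ finishes in $I_k$. For $l\le k$, the variable $x_{jkli}\ge0$ is the time that $j$ then spends in mode $i$ during $I_l$. We impose
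\begin{equation}\label{eq:LP}
\sum_k\xi_{jk}=1,\qquad\sum_ix_{jkli}\le|I_l|\,\xi_{jk},\qquad\sum_{l,i}s_{ij}x_{jkli}=p_j\xi_{jk},\qquad\sum_j\cost_j\le\Gamma,
\end{equation}
where
\[
\cost_j=w_j\sum_k\Bigl(g\lambda\tau_k\xi_{jk}+B\lambda^2\sum_{l,i}(\tau_k-\tau_{l-1})\frac{s_{ij}x_{jkli}}{p_j}\Bigr).
\]
Write $X_{jli}=\sum_kx_{jkli}$. An \emph{option} of job $j$ is a pair $(\lambda\tau_k,h)$ with $w_j\tau_k\le\Gamma$ and $h\in N_j$. Each profile $\sigma$ made of options determines credits, and hence the linear constraint
\begin{equation}\label{eq:cut}
\lambda\sum_{j,l,i}X_{jli}\,R_{ij}(\lambda\tau_l)\le\sum_jw_jT_j .
\end{equation}

\begin{lemma}\label{lem:relax}
For every mode schedule, the system consisting of~\eqref{eq:LP} and all constraints~\eqref{eq:cut} is feasible whenever $\Gamma\ge(1+O(\delta))\bigl(g\lambda\,\cC+B\lambda^2(\cC-\cM)\bigr)$.
\end{lemma}
\begin{proof}
Read off $\xi$ and $x$ from the schedule. If $C_j\in I_k$, then $\tau_k\le(1+\delta)C_j$. If $j$ runs at a time $t\in I_l$, then $\tau_{l-1}\ge t-\delta C_j$. These two bounds give the cost constraint. They also show that the index $k$ is allowed.

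For~\eqref{eq:cut}, apply (T4) with $t=\lambda\tau_l$ to every assignment that the schedule uses during $I_l$. This bounds the left-hand side by $\sum_l\lambda|I_l|\,w(J(\lambda\tau_l))=\sum_jw_jT_j$.
\end{proof}

\subsection{Rounding}

Fix a solution of~\eqref{eq:LP}. The \emph{charge} of job $j$ under a profile is
\[
\ch_j(\sigma)=\alpha_jp_j+w_jT_j-\lambda\sum_{l,i}X_{jli}\,R_{ij}(\lambda\tau_l).
\]
If the solution satisfies~\eqref{eq:cut} for $\sigma$, then $\langle\alpha,p\rangle\le\sum_j\ch_j(\sigma)$.

\begin{lemma}\label{lem:charge}
For each job, we can compute in polynomial time a distribution over its options such that independent draws satisfy $\EX[\ch_j(\sigma)]\le(1+2\delta)\cost_j$ for all $j$.
\end{lemma}
\begin{proof}
Fix $j$ and drop it from the notation. For an option $o=(\lambda\tau_k,h)$, a price $\alpha$, and an arbitrary array $b=(b_{li})\ge0$, let
\[
\chi_o(\alpha,b)=\alpha p+w\lambda\tau_k-\lambda\sum_{l\le k,\,i}X_{li}\max\{b_{li},\nu^h_i(\alpha)\}-\lambda\sum_{l>k,\,i}X_{li}b_{li}.
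\]
Let $\varphi_o(b)$ be the maximum of $\chi_o(\alpha,b)$ over $\ell^h\le\alpha\le(b_{kh}+w)/s_h$. We have $\sum_{l,i}s_iX_{li}=p$ and $\frac58\lambda\le1$. By (T6), $\chi_o$ is therefore nondecreasing in $\alpha$ on $[0,\ell^h]$. Together with (T3), this gives
\begin{equation}\label{eq:phi}
\ch_j(\sigma)\le\varphi_{\sigma_j}(b)\qquad\text{for }b_{li}=b_{ij}(\lambda\tau_l).
\end{equation}

\emph{Every array has a good option.} Fix $b\ge0$. Pick $k$ with probability $\xi_k$. In each interval $I_l$ with $l\le k$, run the job in each mode $i$ for $x_{kli}/\xi_k$ time units, one mode after another. By~\eqref{eq:LP}, this fits and provides $p$ units of work. For $q\in(0,\lambda]$, let $t^\circ(q)$ be the first time at which $qp/\lambda$ work is done. Let $l(q)$ be the index of its interval, and let $i(q)$ be the mode used just before this time. Define
\[
t(q)=\lambda\bigl((1+\delta)t^\circ(q)+\tau_1\bigr),\qquad m(q)=\frac{p}{s_{i(q)}},\qquad v(q)=\frac{b_{l(q)i(q)}\,m(q)}{w}.
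\]
This is a random path, and $t(q)\ge\lambda\tau_{l(q)}$. For every array $\gamma$, we have
\[
\lambda\sum_{l,i}X_{li}\gamma_{li}=\EX\int_0^\lambda\gamma_{l(q)i(q)}\,m(q)\dd q.
\]
Fix an outcome and a point $q$, and consider the option $o=(\lambda\tau_{l(q)},i(q))$. Let $\alpha$ attain $\varphi_o(b)$, and put $a=\alpha p/w$. Then $a\le v(q)+m(q)$. Any point of any outcome whose time is at most $t(q)$ has interval index at most $l(q)$. So (T5) gives
\[
\frac{\varphi_o(b)}{w}\le a+t(q)-G(t(q),a)-\EX\int_0^\lambda v .
\]
Hence Lemma~\ref{lem:single} applies to $V=\min_o\varphi_o(b)/w+\EX\int_0^\lambda v$. In outcome $k$ we have $\tau_1\le\delta\tau_k$, because the job finishes by $\tau_k$. Therefore $t(\lambda)\le(1+2\delta)\lambda\tau_k$ and $t(\lambda)-t(q)\le(1+\delta)\lambda(\tau_k-\tau_{l(q)-1})$. Substituting into~\eqref{eq:single} yields
\begin{equation}\label{eq:best}
\min_o\varphi_o(b)\le(1+2\delta)\cost_j.
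\end{equation}

\emph{One distribution works for all arrays.} By (T6), $\nu^h_i$ is affine on the range of $\alpha$ in the definition of $\varphi_o$. Thus
\[
\max\{\Phi:\ b\ge0,\ \Phi\le\varphi_o(b)\text{ for all }o\}
\]
is a linear program of polynomial size. To write it down, introduce a price variable for each option and a variable that bounds each maximum in $\chi_o$ from above. By~\eqref{eq:best}, its value is at most $(1+2\delta)\cost_j$. Optimal dual multipliers $\pi_o$ of the constraints on $\Phi$ are nonnegative and sum to $1$. By LP duality, they satisfy
\[
\sum_o\pi_o\varphi_o(b)\le(1+2\delta)\cost_j\qquad\text{for all }b\ge0.
\]
Draw $\sigma_j$ from $\pi$. By (T2), the array in~\eqref{eq:phi} is independent of $\sigma_j$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
For a given $\Gamma$, run the ellipsoid method on~\eqref{eq:LP} and~\eqref{eq:cut}. At a query point, first check~\eqref{eq:LP} and return a violated constraint if there is one. Otherwise, draw profiles as in Lemma~\ref{lem:charge} until one satisfies $\sum_j\ch_j(\sigma)\le(1+3\delta)\Gamma$. If the point violates~\eqref{eq:cut} for this profile, return that constraint. If it does not, then $\langle\alpha,p\rangle\le(1+3\delta)\Gamma$. In that case, stop and output the schedule of Lemma~\ref{lem:greedy}.

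We bound the number of draws. Property (T4), applied to a single job, gives $R_{ij}(t)\le w(J(t))$. So the total credit of each job is at most $\sum_kw_kT_k\le\lambda n\Gamma$, and $\sum_j\ch_j\ge-2n^2\Gamma$. The expectation of $\sum_j\ch_j$ is at most $(1+2\delta)\Gamma$. By Markov's inequality, each draw succeeds with probability at least $\delta/(2n^2+1+3\delta)$.

All constraints have polynomial encoding length. After polynomially many queries, the method therefore outputs a schedule or proves that the system is infeasible~\cite{GLS88}. Start with $\Gamma=\sum_jw_jp_j/y_j^{\max}\le\OPT$, and multiply $\Gamma$ by $1+\delta$ after each failure. We succeed no later than at the first value covered by Lemma~\ref{lem:relax}. Applying that lemma to a sequential schedule shows that polynomially many values suffice. For small $\delta$, the output meets the claimed bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:unrelated} and~\ref{thm:lattice}}

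We use the two sets of constants below. In both, $\kappa<\frac12$, so $F$ is concave on $[0,1]$. Its maximizer is $u^*=\bigl(1-\sqrt{1-4\kappa(c-\kappa)}\bigr)/(2\kappa)$.
\begin{center}
\begin{tabular}{cccccccccc}
\toprule
$\theta$&$\lambda$&$g$&$B$&$c$&$\bar c$&$\kappa$&$u^*$&$D$&$F(u^*)$\\
\midrule
$1$&$1.165$&$1.285$&$0$&$4/5$&$4/5$&$100/257$&$\approx0.5135$&$<0.1622$&$<0.0968$\\
$3/5$&$1.214$&$1.18$&$2/3$&$2/3$&$4/3$&$15/118$&$\approx0.5827$&$<0.0636$&$<0.1531$\\
\bottomrule
\end{tabular}
\end{center}
For the first row, the right-hand sides in~\eqref{eq:admissible} are below $1.1622$ and $1.2832$. For the second row, they are below $1.2136$ and $1.1785$. Both rows are therefore admissible.

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Combine Proposition~\ref{prop:lattice}, Theorem~\ref{thm:rounding} with the first row, and~\eqref{eq:modes}. Since $g\lambda<1.498$, the ratio is at most $3/2$ for small $\eps$ and $\delta$.
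\end{proof}

With the second row, Theorem~\ref{thm:rounding} is strongest when $\cM$ is large. When $\cM$ is small, we use the known slow-motion algorithm~\cite{QS02,JLM26}, in the following form.

\begin{lemma}\label{lem:slow}
Let $\cM^*$ be the weighted mean busy time of an optimal schedule. For every $\eps>0$, we can compute a schedule of cost at most $2\cM^*+\eps\,\OPT$ in polynomial time.
\end{lemma}
\begin{proof}
Choose rates $y^l\in\cP$ for the intervals $I_l$ that meet $[0,\bar T]$, subject to $\sum_l|I_l|y_j^l=p_j$ for all $j$. Minimize $\sum_{j,l}w_j\tau_l|I_l|y^l_j/p_j$. This linear program has value at most $(1+\delta)\cM^*+\delta\,\OPT$.

Let $t_j(a)$ be the time at which the resulting schedule has done a fraction $a$ of job $j$. Then $\sum_jw_j\int_0^1t_j(a)\dd a$ is at most the value of the program. If we stretch time by $1/a$ and keep the rates, job $j$ finishes by $t_j(a)/a$. Average over $a=k/N$ for $k=1,\dots,N-1$, with weights $2k/(N(N-1))$. The average completion time of $j$ is at most
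\[
\frac{2}{N-1}\sum_{k=1}^{N-1}t_j(k/N)\le\frac{2N}{N-1}\int_0^1t_j(a)\dd a .
\]
For large $N$ and small $\delta$, the best of these schedules meets the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated}]
Use Proposition~\ref{prop:unrelated} and Theorem~\ref{thm:rounding} with the second row, and let $\mu=B\lambda^2$. Up to an additive $O(\eps)\,\OPT$, this gives a schedule of cost at most $(g\lambda+\mu)\OPT-\mu\cM^*$. Up to the same error, Lemma~\ref{lem:slow} gives a schedule of cost at most $2\cM^*$. Average the two bounds with weights $2/(2+\mu)$ and $\mu/(2+\mu)$, so that $\cM^*$ cancels. We have $g\lambda=1.43252$ and $\mu=0.98253\ldots$, and hence
\[
\frac{2(g\lambda+\mu)}{2+\mu}<1.6195 .
\]
For small $\eps$, the better schedule costs at most $1.62\,\OPT$.
\end{proof}

\section{Weighted Completion Time for General PSP}\label{sec:hard}

We reduce from the following gap problem.

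\begin{theorem}[Guruswami and Lee~\cite{GL18}]\label{thm:GL}
For every $\delta>0$ and all integers $Q,k\ge2$, it is NP-hard to distinguish the following two cases for a $Qk$-uniform hypergraph.
\begin{enumerate}
\item[(i)] There is a $k$-coloring of the vertices in which every hyperedge contains at least $Q-1$ vertices of each color.
\item[(ii)] Every set with at least a $\delta$ fraction of the vertices contains a hyperedge.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Create a job of unit size and unit weight for each of the $n$ vertices, and let
\[
\cP=\Bigl\{y\in[0,k]^n:\ \sum_{j\in e}y_j\le Qk\ \text{ for every hyperedge }e\Bigr\}.
\]
In case (i), a color occurs at most $Q+k-1$ times in each hyperedge. So all jobs of one color can run simultaneously at rate $Qk/(Q+k-1)$. Processing the color classes by nonincreasing cardinality gives
\[
\OPT\le n\cdot\frac{k+1}{2}\cdot\frac{Q+k-1}{Qk}.
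\]
In case (ii), the jobs of a hyperedge cannot all finish before time $1$. Hence fewer than $\delta n$ jobs finish before time $1$, and $\OPT\ge(1-\delta)n$. With $Q=k^2$, the ratio of the two bounds tends to $2$ as $k\to\infty$ and $\delta\to0$.
\end{proof}

\section{Conclusion}

The approximation threshold for weighted completion time in PSP is $2$. On lattice-submodular polytopes it is at most $3/2$. In particular, knowing the job sizes helps in polynomial time on polymatroids, since no nonclairvoyant algorithm beats $2$ even on one machine~\cite{MPT94}.

On unrelated machines, the ratio improves from $1.698$ to $1.62$. The gap between our two upper bounds comes entirely from the auxiliary market: a toll scheme of quality $1$ for unrelated machines would give $3/2$. We do not know whether such a scheme exists. The exact thresholds for unrelated machines and polymatroids remain open.

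\appendix
\section{Polynomial-Time Implementation of the Toll Schemes}\label{app:time}

In both schemes, $H(S)$ is the maximum of $\langle S,y\rangle$ over a fixed polytope whose vertices have polynomial encoding length. We evaluate it by linear programming. Each insertion seeks the least parameter at which a continuous, nondecreasing, piecewise linear function reaches $w_j$.

Just to the left of this parameter, the function is affine with positive slope, and every value of $H$ that enters it is attained at a fixed vertex. The new bids are therefore affine functions of the earlier bids, with coefficients whose encoding length is polynomial in the size of the instance. There are $n$ insertions, so all bids and parameters have polynomial encoding length. We find each parameter exactly by binary search and continued fractions~\cite{GLS88}.

The tolls require $n$ further runs, and each function $b_{ij}(\cdot)$ changes at most $n$ times. Write $S=S^{-j}(t)$. By LP duality, the toll in Proposition~\ref{prop:lattice} equals $H(S)-\max\{\langle S,y\rangle:y\in\cP,\ y_j\ge s_{ij}\}$. The toll in Proposition~\ref{prop:unrelated} equals the decrease in $H(S)$ when machine $i$ is removed. Both are differences of values of linear programs.

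\begin{thebibliography}{CFLP00}
\small
\bibitem[BK10]{BK10} N.~Bansal and S.~Khot. Inapproximability of hypergraph vertex cover and applications to scheduling problems. \emph{ICALP}, 2010.
\bibitem[BSS21]{BSS21} N.~Bansal, A.~Srinivasan, and O.~Svensson. Lift-and-round to improve weighted completion time on unrelated machines. \emph{SIAM J.\ Comput.}, 2021.
\bibitem[CFLP00]{CFLP00} R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. \emph{SODA}, 2000.
\bibitem[CIP25]{CIP25} Q.~Chen, S.~Im, and A.~Petety. Online scheduling via gradient descent for weighted flow time minimization. \emph{SODA}, 2025.
\bibitem[DJK13]{DJK13} N.~Devanur, K.~Jain, and R.~Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. \emph{SODA}, 2013.
\bibitem[GL18]{GL18} V.~Guruswami and E.~Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. \emph{Combinatorica}, 2018. Also ECCC TR14-043.
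\bibitem[GLS88]{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem[IKM18]{IKM18} S.~Im, J.~Kulkarni, and K.~Munagala. Competitive algorithms from competitive equilibria: Non-clairvoyant scheduling under polyhedral constraints. \emph{J.~ACM}, 2018.
\bibitem[IL16]{IL16} S.~Im and S.~Li. Better unrelated machine scheduling for weighted completion time via random offsets from non-uniform distributions. \emph{FOCS}, 2016.
\bibitem[JLM26]{JLM26} S.~J\"ager, A.~Lindermayr, and N.~Megow. The power of proportional fairness for non-clairvoyant polytope scheduling. \emph{SIAM J.\ Comput.}, 2026.
\bibitem[JLZ26a]{JLZ26} S.~J\"ager, A.~Lindermayr, and B.~Zondervan. Single-machine guarantees on unrelated machines and beyond: Proportional Fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545.
\bibitem[JLZ26b]{JLZ26b} S.~J\"ager, A.~Lindermayr, and B.~Zondervan. Nonclairvoyant polytope scheduling via monotone prices. arXiv:2612.44681.
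\bibitem[KT03]{KT03} K.~Kashiwabara and T.~Takabatake. Polyhedra with submodular support functions and their unbalanced simultaneous exchangeability. \emph{Discrete Appl.\ Math.}, 2003.
\bibitem[Li25]{Li25} S.~Li. Approximating unrelated machine weighted completion time using iterative rounding and computer assisted proofs. \emph{SODA}, 2025.
\bibitem[LLM26]{LLM26} A.~Lindermayr, Z.~Liu, and N.~Megow. Polytope scheduling with groups: Unified models and optimal guarantees. arXiv:2501.17682.
\bibitem[MPT94]{MPT94} R.~Motwani, S.~Phillips, and E.~Torng. Nonclairvoyant scheduling. \emph{Theoret.\ Comput.\ Sci.}, 1994.
\bibitem[QS02]{QS02} M.~Queyranne and M.~Sviridenko. A $(2+\eps)$-approximation algorithm for the generalized preemptive open shop problem with minsum objective. \emph{J.~Algorithms}, 2002.
\bibitem[Sit17]{Sit17} R.~Sitters. Approximability of average completion time scheduling on unrelated machines. \emph{Math.\ Program.} 161:135--158, 2017.
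\bibitem[Sku01]{Sku01} M.~Skutella. Convex quadratic and semidefinite programming relaxations in scheduling. \emph{J.~ACM}, 2001.
\bibitem[SS02]{SS02} A.~S. Schulz and M.~Skutella. Scheduling unrelated machines by randomized rounding. \emph{SIAM J.\ Discrete Math.}, 2002.
\bibitem[SS13]{SS13} S.~Sachdeva and R.~Saket. Optimal inapproximability for scheduling problems via structural hardness for hypergraph vertex cover. \emph{CCC}, 2013.
\bibitem[TX26]{TX26} W.~Tong and Y.~Xu. Cross-shift analysis for unrelated-machine weighted completion time: A $(1.3168+\eps)$-approximation. arXiv:2608.15496.
\end{thebibliography}

\end{document}
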